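# Low-energy points on SO(3) from Jensen's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltrán, Carrasco, Ferizović and López-Gómez constructed $n$ random rotations with expected logarithmic energy $\kappa n^2-\frac13 n\log n+0.9190058\ldots\, n+o(n)$. We give a short, self-contained proof of their theorem. It uses Jensen's formula in place of the pair correlation function of random zeros. It also gives the expected energy exactly, the constant in closed form, and the error term $O(n^{1/3})$.

## 1. Background and statement

The logarithmic energy of $O_1,\dots,O_n\in \mathrm{SO}(3)$ is
$$\mathcal E=-\sum_{i\ne j}\log\|O_i-O_j\|,$$
where $\|\cdot\|$ is the Frobenius norm. Its minimum is $\kappa n^2-\frac13n\log n+O(n)$, where $\kappa=-\frac{1+\log 2}{2}$; see [1, 2].

Beltrán, Carrasco, Ferizović and López-Gómez [1] computed the coefficient of $n$ for several random configurations. It is about $1.5054$ for the harmonic ensemble of [3] and about $1.2030$ for a lift of the spherical ensemble. Their main theorem says that it is $0.9190058\ldots$ for the following construction, with $s$ suitably chosen.

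**The construction of [1].** Fix integers $r,s\ge1$ and put $n=rs$. Identify the unit sphere $\mathbb S^2$ with $\mathbb C\cup\{\infty\}$ by stereographic projection. Let $p_1,\dots,p_r\in\mathbb S^2$ be the zeros of
$$f(z)=\sum_{k=0}^r a_k\binom rk^{1/2}z^k,$$
where the $a_k$ are independent standard complex Gaussians. Choose $H_i\in \mathrm{SO}(3)$ with $H_ie_3=p_i$. Let $\phi_1,\dots,\phi_r$ be uniform angles, independent of each other and of $f$. With $R(\phi)$ the rotation by $\phi$ about $e_3$, take the $n$ matrices
$$H_i\,R(\phi_i+2\pi k/s),\qquad 1\le i\le r,\quad 1\le k\le s.$$

Put
$$c=\frac{\sqrt\pi}{8}\,\zeta(3/2)=0.5787893\ldots,\qquad 
C=\frac23+\frac{\log2}{2}+\frac23\log\frac{3c}{2}=0.9190058\ldots$$

**Theorem.**

**(a)** *For all $r,s\ge1$,*
$$\mathbb E\,\mathcal E=\kappa n^2+\frac n2\log 2-n\log s-\frac{ns}{4}\int_0^1\log\bigl(1-(1-x^2)^r\bigr)\,dx .$$

**(b)** *If $r\to\infty$ and $s=\frac{2}{3c}\sqrt r+O(1)$, then*
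$$\mathbb E\,\mathcal E=\kappa n^2-\tfrac13 n\log n+Cn+O(n^{1/3}).$$

The main theorem of [1], Theorem 1.2 there, is (b) with $s=\lfloor \frac{2}{3c}\sqrt r\rfloor$ and error $o(n)$. For $r=2,3,\dots$ this gives their sequence $n=2,3,8,10,12,21,24,\dots$. Section 4 checks that the constants agree exactly and extends the result to every $n$.

**What is new.** The only earlier proof I know is that of [1]. It starts from Hannay's pair correlation function of the zeros [4], which is derived in [5] from the two-point Kac–Rice formula. It then proves piecewise bounds for that function and extracts the second-order term through five dominated convergence arguments.

The proof below needs neither that function nor those estimates. We write the sum over pairs of zeros as a sum over single zeros integrated against $\log|f|$. By symmetry, it is then enough to know the mean number of zeros in a disc about $0$, given $f(0)$. Jensen's formula supplies this in a few lines. The only estimate needed for the asymptotics is the elementary bound on Wallis's integral. Formula (a), the closed form of $C$, the error term and the extension to all $n$ are not in [1].

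**Credit.** The construction, the optimization in $s$ and the statement of Lemma 1 are from [1]. We reprove that lemma more briefly. Studying random zeros through $\log|f|$ is classical: see [6] for means, [7, 8] for variances, and [9] for the logarithmic energy on $\mathbb S^2$. The number $2c$ appears in de la Torre and Marzo's expansion of the expected sum of distances between the zeros [5]. The proof uses no result from any of these papers.

## 2. Two standard facts

The first is Jensen's formula in its simplest form:
$$\frac1{2\pi}\int_0^{2\pi}\log|a+be^{i\phi}|\,d\phi=\log\max(|a|,|b|).\tag{J}$$

The second concerns coordinates on the sphere. Let $d(p,q)\in[0,1]$ be half the Euclidean distance between $p,q\in\mathbb S^2$, and let $\sigma$ be the uniform probability measure. Write a point as $y=xe^{i\phi}/\sqrt{1-x^2}$ with $0\le x<1$. Then
$$d(p,q)=\frac{|p-q|}{\sqrt{(1+|p|^2)(1+|q|^2)}},\qquad d(0,y)=x,\qquad d\sigma(y)=2x\,dx\,\frac{d\phi}{2\pi}.\tag{1}$$

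## 3. Proof of the theorem

Define
$$D=\sum_{i,j=1}^r\Bigl(\tfrac12-\log\bigl(1+d(p_i,p_j)\bigr)\Bigr),$$
with the diagonal terms included.

### From rotations to the sphere

**Lemma 1.** *For fixed $p_1,\dots,p_r$, the mean of $\mathcal E$ over the angles $\phi_i$ is*
$$\kappa n^2+\tfrac n2\log2-n\log s+s^2D.$$

*Proof.* First consider matrices with the same index $i$. We have $\|R(\phi)-R(\phi')\|=\sqrt2\,|e^{i\phi}-e^{i\phi'}|$ and $\prod_{k=1}^{s-1}|1-e^{2\pi ik/s}|=s$. So for each matrix $O$, the sum of $\log(\|O-O'\|/\sqrt2)$ over the other matrices $O'$ with the same index is $\log s$.

Now let $O,O'$ have indices $i\ne j$, and put $\delta=d(p_i,p_j)$. In Euler angles, $O^{\mathsf T}O'=R(\alpha)Y(\theta)R(\beta)$, where $Y(\theta)$ is the rotation by $\theta$ about $e_2$ and $\cos\theta=\langle p_i,p_j\rangle=1-2\delta^2$. The angle $\psi=\alpha+\beta$ is a constant plus $\phi_j-\phi_i$, so it is uniform. The trace of $O^{\mathsf T}O'$ is $\cos\theta+(1+\cos\theta)\cos\psi$. Hence
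$$\|O-O'\|^2=6-2\operatorname{tr}(O^{\mathsf T}O')=2\,\bigl|(1+\delta)-(1-\delta)e^{i\psi}\bigr|^2 .$$
By (J),
$$\mathbb E\log\bigl(\|O-O'\|/\sqrt2\bigr)=\log(1+\delta).\tag{2}$$
Summing over all pairs, the mean of $\mathcal E$ is
$$-\tfrac{n(n-1)}2\log 2-n\log s-s^2\bigl(\tfrac{r^2}2-D\bigr),$$
as claimed. ∎

### From pairs of zeros to single zeros

For $y\in\mathbb C$ put
$$W(y)=\sum_{i=1}^r\Bigl(\frac1{d(p_i,y)}-2\Bigr),\qquad A(y)=\frac{|f(y)|^2}{(1+|y|^2)^r}.$$

**Lemma 2.** *For every polynomial $f$ of degree $r$,*
$$D=-\frac14\int W(y)\log A(y)\,d\sigma(y).$$

*Proof.* We claim that for all $p,q\in\mathbb S^2$,
$$\int\Bigl(\frac1{2d(p,y)}-1\Bigr)\log d(q,y)\,d\sigma(y)=\log\bigl(1+d(p,q)\bigr)-\frac12.\tag{3}$$
Put $\delta=d(p,q)$, and rotate so that $p=0$ and $q\in[0,\infty]$. In the coordinates (1),
$$d(q,y)=\bigl|x\sqrt{1-\delta^2}\,e^{i\phi}-\delta\sqrt{1-x^2}\bigr|.$$
By (J), the left side of (3) is $\int_0^1(1-2x)\,m(x)\,dx$, where
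$$m(x)=\log\max\bigl(x\sqrt{1-\delta^2},\ \delta\sqrt{1-x^2}\bigr).$$
We have $m'(x)=-x/(1-x^2)$ for $x<\delta$ and $m'(x)=1/x$ for $x>\delta$. Integration by parts turns the integral into
$$-\int_0^1x(1-x)\,m'(x)\,dx=\int_0^\delta\frac{x^2}{1+x}\,dx-\int_\delta^1(1-x)\,dx=\log(1+\delta)-\frac12 .$$
This proves (3).

Sum (3) over all pairs $(p,q)=(p_i,p_j)$ to get
$$-D=\frac14\int W(y)\,\log\prod_j d(p_j,y)^2\,d\sigma(y).$$
By (1), the product is a constant multiple of $A(y)$. The constant does not contribute, because $\int W\,d\sigma=r\int_0^1(2-4x)\,dx=0$. ∎

### Single zeros, given $f(0)$

Write $A=A(0)=|a_0|^2$. This variable has density $e^{-a}$ on $(0,\infty)$. For $0<x<1$ put
$$N_x=\#\{i: d(0,p_i)<x\},\qquad v_x=1-(1-x^2)^r.$$

**Lemma 3.** *For every Borel function $h\ge0$,*
$$\mathbb E\,[N_x\,h(A)]=rx^2\;\mathbb E\,h(v_xA).$$

*Proof.* Fix $a_0\neq0$, and let $\mathbb E_0$ denote expectation over $a_1,\dots,a_r$. For $t>0$ put
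$$\nu(t)=\#\{i:|p_i|^2<t\},\qquad V=V(t)=(1+t)^r-1.$$
We average $\log|f(z)/a_0|^2$ over the circle $|z|^2=t$ and over $a_1,\dots,a_r$, in both orders.

Since $f(z)/a_0=\prod_i(1-z/p_i)$, formula (J) shows that the average over the circle is
$$\sum_i\log^+\frac{t}{|p_i|^2}=\int_0^t\nu(u)\,\frac{du}u .$$
At each point of the circle, $f(z)=a_0+\sqrt V\,\xi$ with $\xi$ a standard complex Gaussian. So $\log|f(z)/a_0|^2$ has the same integrable law at all these points, and Fubini's theorem applies. Using (J) on the uniform phase of $\xi$, we get
$$\int_0^t\mathbb E_0\nu(u)\,\frac{du}u=\mathbb E_0\log^+\frac{V|\xi|^2}{A}
=\mathbb E_0\int_0^V\mathbf 1_{\{|\xi|^2>A/w\}}\frac{dw}w=\int_0^Ve^{-A/w}\,\frac{dw}w .$$
Differentiating in $t$ gives
$$\mathbb E_0\nu(t)=\frac{tV'}{V}\,e^{-A/V}.$$
This holds for every $t$, since the left side is monotone and the right side is continuous. Now average over $A$:
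$$\mathbb E[\nu(t)h(A)]=\frac{tV'}{V}\int_0^\infty h(a)\,e^{-a(1+1/V)}\,da=\frac{tV'}{1+V}\;\mathbb E\,h\Bigl(\frac{V}{1+V}A\Bigr).$$
For $t=x^2/(1-x^2)$ we have $\nu(t)=N_x$, $\ tV'/(1+V)=rx^2$ and $V/(1+V)=v_x$. ∎

### Proof of (a)

The law of the pair $(W(y),A(y))$ does not depend on $y$. Indeed, $T(z)=(z+y)/(1-\bar yz)$ is a rotation of the sphere taking $0$ to $y$. The Gaussian polynomial
$$g(z)=(1+|y|^2)^{-r/2}(1-\bar yz)^r f(Tz)$$
has covariance $\mathbb E\,g(z)\overline{g(w)}=(1+z\bar w)^r$, so it has the same law as $f$. The pair $(W(0),A(0))$ for $g$ is the pair $(W(y),A(y))$ for $f$.

Since $1/d-1=\int_d^1x^{-2}\,dx$, we have
$$W(0)=\int_0^1\Bigl(\frac{N_x}{x^2}-r\Bigr)dx .$$
By Lemma 3 and the bounds $x^2\le v_x\le1$,
$$x^{-2}\,\mathbb E\bigl[N_x|\log A|\bigr]\le r\bigl(\mathbb E|\log A|+2|\log x|\bigr).$$
This is integrable on $(0,1)$. So we may exchange the expectation with the integrals in $y$ and $x$, and apply Lemma 3 to $h=\log$. Lemmas 2 and 3 give
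$$
\begin{aligned}
\mathbb E D&=-\frac14\,\mathbb E\,[W(0)\log A]\\
&=-\frac r4\int_0^1\mathbb E\bigl[\log(v_xA)-\log A\bigr]\,dx
=-\frac r4\int_0^1\log v_x\,dx .
\end{aligned}\tag{4}
$$
Together with Lemma 1, this is (a). ∎

### Proof of (b)

Expanding the logarithm in (4) gives
$$\mathbb ED=\frac r4\sum_{k\ge1}\frac1k\int_0^1(1-x^2)^{kr}\,dx .$$
The substitution $1-x^2=e^{-u}$ and the bounds $ue^{-u}\le1-e^{-u}\le u$ give Wallis's inequalities
$$\frac12\sqrt{\frac{\pi}{\ell+1}}\le\int_0^1(1-x^2)^\ell\,dx\le\frac12\sqrt{\frac\pi \ell}\qquad(\ell\ge1).$$
Since $kr+1\le k(r+1)$, it follows that
$$\frac{cr}{\sqrt{r+1}}\le\mathbb ED\le c\sqrt r .$$
Thus $\mathbb ED=c\sqrt r\,(1+O(1/r))$.

Put $\tau=s/\sqrt r$, so that $s^3=n\tau^2$ and $s^2\sqrt r=n\tau$. Lemma 1 becomes
$$\mathbb E\,\mathcal E=\kappa n^2-\frac13n\log n+n\Bigl(\frac{\log2}2-\frac23\log\tau+c\tau\Bigr)+O(n\tau/r).$$
The bracket attains its minimum $C$ at $\tau_0=2/(3c)$. By hypothesis $\tau=\tau_0+O(r^{-1/2})$, so the bracket is $C+O(1/r)$. The total error is $O(n/r)=O(n^{1/3})$. ∎

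## 4. Two complements

**The constant is that of [1].** There, $s=\lfloor\sqrt{4r/(9J^2)}\rfloor$ and $C_{\rm zeros}=-\frac13\log\frac4{9J^2}+\frac23+\frac12\log2$, where
$$J=\int_0^\infty\sqrt t\;\frac{2(e^t-1)^2-4te^t(e^t-1)+t^2e^t(e^t+1)}{(e^t-1)^3}\,dt .$$
The fraction is the second derivative of $t^2/(e^t-1)$. Two integrations by parts, with vanishing boundary terms, give
$$J=-\frac14\int_0^\infty\frac{\sqrt t}{e^t-1}\,dt=-\frac14\,\Gamma(3/2)\,\zeta(3/2)=-c .$$
So $C_{\rm zeros}=C$, and their choice of $s$ is $\lfloor\tau_0\sqrt r\rfloor$.

**Every $n$ is attainable.** Given $n\ge2$, put $s=\lfloor(\tau_0^2n)^{1/3}\rfloor$ and $r=\lfloor n/s\rfloor$. Then $s=\tau_0\sqrt r+O(1)$, and $n'=rs$ satisfies $0\le n-n'<s$. Take the $n'$ matrices of the construction and add $n-n'$ independent Haar-distributed rotations.

A Haar rotation has a uniform base point and a uniform angle. By (1) and (2), each new ordered pair therefore contributes
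$$-\tfrac12\log 2-\int_0^12x\log(1+x)\,dx=\kappa$$
in expectation. The expected energy changes by $\kappa\bigl(n(n-1)-n'(n'-1)\bigr)$. By (b), for all $n\ge 2$ it equals
$$\kappa n^2-\tfrac13n\log n+Cn+O(n^{1/3}\log n).$$
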